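# Poincaré Recurrences in Microtron: a Two-Term Law and the Weight of the Critical Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistics of Poincaré recurrences in the microtron regime of the standard map is derived rigorously for a large kick strength $K$. At all times it is the sum of two terms, up to a small time shift and an error which is smaller by a power of $K$ than the first term plus $K^{-2}$. The first term is the exponential return law of an explicit random walk. The second is $K^{-2}$ times the transit statistics of a local, nearly quadratic map. The law fixes the exact rate of the exponential transient, and it excludes the growth of the critical halo suggested by earlier numerical data. Near the birth of an islet both terms are explicit. This proves a transition from an exponential to the power law $\tau^{-6}$, and also a transition from one exponential to another.

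## 1. Introduction: the transient vs. the tail

In an area-preserving map with a chaos border, the probability $P(\tau)$ that a Poincaré recurrence (PR) lasts longer than $\tau$ is observed to decay roughly as a power of $\tau$ [2,3]. When the regular islands are small, this tail is preceded by a long exponential transient.

Chirikov [1] studied the transient in the "microtron", the standard map with $K\approx2\pi n$, whose accelerator islets have area of order $K^{-2}$. He estimated the decay rate by treating successive steps as independent. His numerical tails $P\approx A_{cr}\tau^{-2}$ suggested a halo around each islet, with $A_{cr}$ exceeding the islet area by a factor $R(n)\approx50\,n^{1/4}$, although exit times gave a smaller factor. At $K=7$ he found a second exponential in place of the power law, and left it as a puzzle.

The local side of the problem goes back to Karney [2]. He reduced the motion near a small island to the Hénon map and, under an assumption of uncorrelated visits, used its trapping statistics to describe the global motion. Near the birth of the island he derived by formal scaling both a power law (building on Zisook [4]) and an exponential law. The Hénon limit of the standard map is studied in [5], and its numerical trapping exponent in [6]. Altmann and Tél [7] describe PR phenomenologically by a hyperbolic and a nonhyperbolic component.

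Rigorous work on the standard map at large $K$ includes finite-time mixing with an error $O(\tau K^{-1/7})$ [8], a diffusion limit for a slow–fast version [9], and, recently, positive metric entropy [10,11]. Sharp algebraic rates are known for almost Anosov maps with a neutral fixed point [12]. These results do not resolve recurrence probabilities of order $K^{-2}$, where the transient ends. To my knowledge, no crossover in PR has been proved for the standard map.

The purpose of this paper is to prove the two-component picture for the microtron, with no assumption on correlations or ergodicity. The model and results are stated in Section 2. Section 3 treats the orbits which avoid the critical strips. Section 4 treats the others, completes the proof of the main theorem, and examines the halo. The explicit tails are derived in Section 5. Section 6 discusses what remains open, and the case $K=7$.

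## 2. PR in microtron: the model and the results

As in [1], put $L=2\pi n$ and $K^2=L^2+\sigma^2$ with $-4\le\sigma\le0$, and consider the map

$$F:\qquad \bar p=p+K\sin x\pmod L,\qquad \bar x=x+\bar p-\pi\pmod{2\pi}.\tag{1}$$

Let $\mu$ be the normalized area, $0\le p<L$, and $z_j=(x_j,p_j)=F^jz_0$.

An orbit in an islet crosses the exit line $p=0\bmod L$ at every step. In [1] this acceleration is compensated for one islet of each pair, but the resulting exit rule is not written out. We fix it by counting upward crossings only:

$$H=\{p+K\sin x\ge L\},\qquad P(\tau)=\frac{\mu(z_0\in H;\ z_1,\dots,z_\tau\notin H)}{\mu(H)}.\tag{2}$$

Then $\mu(H)=1/\pi+O(K^{-2})$, which reproduces the one-step survival probability $1-1/\pi$ in Eq. (31) of [1].

The involution $(x,p)\mapsto(x,-p-K\sin x)$ conjugates $F$ to $F^{-1}$. It preserves $x$, $\mu$ and, up to a null set, $H$. Every estimate below therefore has a time-reversed version.

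**The first term.** With independent uniform phases, $u=p/L$ would perform a killed random walk with transition operator

$$(Q\phi)(u)=\frac1{2\pi}\int_{\{x\in[0,2\pi):\ u+\sin x<1\}}\phi\big((u+\sin x)\bmod1\big)\,dx,\qquad 0\le u\le1.$$

The density of $\sin x$ is at least $1/\pi$ on $(-1,1)$, and a shift by $t$ changes it by $O(|t|^{1/2})$ in $L^1$. Hence $Q$ maps $L^\infty$ boundedly into the Hölder space $C^{1/2}$, whose norm we denote by $\|\cdot\|$. On $C[0,1]$ it is compact and strongly positive.

By the Krein–Rutman theorem, such an operator has a simple leading eigenvalue $\lambda=e^{-\gamma}$ with an eigenfunction $\psi>0$, and the rest of its spectrum lies in a smaller disc. Since $Q1\ge1/2$ and $\max Q^21<1$, we have $1/2\le\lambda<1$. Thus $\|Q^k1\|\le C\lambda^k$, and the return law of the walk is

$$P_\infty(\tau)=\pi\int_0^1(Q^\tau1-Q^{\tau+1}1)\,du=c_*\lambda^\tau\big(1+O(\theta^\tau)\big)\tag{3}$$

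for some $c_*>0$ and $\theta<1$. It is positive for every $\tau$.

**The second term.** Write $x=-\pi/2+y/K$ with $-\pi K\le y<\pi K$. Then (1) becomes, modulo $2\pi K$,

$$y_{j+1}-2y_j+y_{j-1}=f(y_j),\qquad f(y)=K\Big(L-K\cos\frac yK\Big)=\frac{y^2-\sigma^2}2+O\Big(\frac{1+y^4}{K^2}\Big).\tag{4}$$

The pair $(y_j,y_{j+1})$ has $\mu$-density $1/(4\pi^2K^2)$. For an integer $t\ge2$, let $A(t)$ be the area of the pairs $(y_1,y_2)$ for which $|y_1|,\dots,|y_t|\le20$. Then

$$\Phi(t)=A(t)-A(t+1)\tag{5}$$

is the area of those which also have $|y_0|>20$. It is the flux of orbits which enter a fixed box and stay there for at least $t$ steps. It is bounded and nonincreasing. For real $t$, put $\Phi(t)=\Phi(\max(2,\lceil t\rceil))$.

**Theorem 1.** *For every $\delta>0$ there is $\eta>0$ such that, for all large $n$, all $\sigma\in[-4,0]$ and all $\tau\ge1$,*

$$P_\infty(\tau)+\frac{\Phi(\tau)}{4\pi K^2}-\varepsilon_\tau\ \le\ P(\tau)\ \le\ P_\infty(\tau)+\frac{\Phi(\tau-\delta\ln K)}{4\pi K^2}+\varepsilon_\tau,\tag{6}$$

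*where $\varepsilon_\tau=K^{-\eta}(\lambda^\tau+K^{-2})$.*

For small $\sigma$ the second term can be evaluated. Let $Y_1$ be the largest real root of the cubic below, and put

$$\Theta_\beta(E)=2\int_{Y_1}^\infty\frac{dY}{\sqrt{2E+Y^3/3-\beta^4Y}},\qquad G(\beta)=\big|\{E\in\mathbb R:\Theta_\beta(E)>1\}\big|.\tag{7}$$

**Theorem 2.** *There is $\eta_0>0$ such that, for every fixed $M$, as $n\to\infty$,*

$$P(\tau)=(1+o(1))\left[P_\infty(\tau)+\frac{G(\tau\sqrt{|\sigma|})}{4\pi K^2\tau^6}\right]\tag{8}$$

*uniformly for $1\le\tau\le K^{\eta_0}$ and $\tau\sqrt{|\sigma|}\le M$. The function $G$ is continuous and positive on $[0,\infty)$, and*

$$G(0)=\frac{896}{81}\,B\big(\tfrac16,\tfrac12\big)^6,\qquad G(\beta)\sim288\,\beta^6e^{-\beta/2}\quad(\beta\to\infty),\tag{9}$$

*where $B$ is Euler's beta function.*

The two local laws behind (9) are those found formally by Karney [2]. What is new here is their proof and, above all, the fact that they govern the recurrences of the full map (1).

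## 3. PR outside the critical strips: a random walk

Fix $\delta$, and put

$$\kappa=\frac{\min(1,\gamma\delta)}{100},\qquad s=K^\kappa,\qquad r=s^3,\qquad T=\Big\lceil\frac{5\ln r}\gamma\Big\rceil,\qquad N=\Big\lceil\frac{3\ln K}\gamma\Big\rceil .$$

For large $K$ we have $\lambda^T\le r^{-5}$, $\lambda^N\le K^{-3}$, $4T\le\delta\ln K$ and $5T<N<s$. Constants $C,c>0$ may depend on $\kappa$, but not on $n$, $\sigma$ or $\tau$.

The critical strips are $S_a^\pm=\{|x\mp\pi/2|\le a/K\}$. We write $S_a=S_a^+\cup S_a^-$ and $S=S_s$. Note that $S_a^-=\{|y|\le a\}$ does not meet $H$ for $a\le K$.

### 3.1 Measures on curves

We use standard pairs [8,9,13], with densities controlled by their variation in the manner of Lasota and Yorke [14].

A *piece* is a graph $p=q(x)\in[0,L]$ over a bounded interval $I\subset\mathbb R$, with

$$|q'-1|\le\tfrac12,\qquad|q''|\le K,$$

together with a density $\rho\ge0$ of bounded variation on $\mathbb R$ which vanishes outside $I$. The graph may wind many times in $x$. A *family* $\nu$ is a sum or an integral of such measures $\rho\,dx$. Let $m$ be its mass, and $Z$ the corresponding sum or integral of $\operatorname{Var}\rho$.

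For any interval $J$ we have $\sup_J\rho\le|J|^{-1}\int_J\rho+\operatorname{Var}_J\rho$. Summing over periods gives, for any subset $U$ of the circle,

$$\nu(x\in U)\le|U|\,(m+Z).\tag{10}$$

For the same reason, restricting $x$ to a bounded number of arcs gives a family with variation at most $C(m+Z)$.

The segments $p=x+\mathrm{const}$, on each of which $x_{-1}$ is constant, represent $\mu$ as a family with $m=1$ and $Z=2/L$. They also represent $\mu$ restricted to $\{x_{-1}\in S\}$, with $m+Z\le Cs/K$.

On a piece, the new phase is $h(x)=x+q(x)+K\sin x-\pi$. If $h'\ne0$ on an interval $J'$, the image over $J'$ is a graph $\bar q$ with density $\bar\rho=\rho/|h'|$, and

$$\bar q'=1-\frac1{h'},\qquad \bar q''=\frac{h''}{h'^3},\tag{11}$$

$$\operatorname{Var}\bar\rho\le\frac{\operatorname{Var}_{J'}\rho+2\sup_{J'}\rho}{\inf_{J'}|h'|}+\sup_{J'}\rho\int_{J'}\frac{|h''|}{h'^2}\,dx.\tag{12}$$

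**Lemma 1.** *Let $10\le a\le K$. Restrict a family to the complement of $S_a$ and, if desired, also to the complement of $H$. Its image under $F$ is a family with $|\bar q'-1|\le C/a$ and $\bar Z\le C(m+Z)/a$.*

*Proof.* Let $J\subset\mathbb R$ be a component of the complement of $S_a$. Its length is at least $1$. On $J\cap I$ we have $|h'|\ge K|\cos x|/2\ge0.4a$ and $|h''|\le2K$, so $\int|h''|/h'^2\le16/a$.

The function $q+K\sin x$ is monotone there and meets $L\mathbb Z$ at most four times. Cut at these points. On each remaining interval the reduction modulo $L$ is a fixed translation, and membership in $H$ does not change. By (11) and (12) its image is a piece with variation at most $(C/a)(\int_J\rho+\operatorname{Var}_J\rho)$. Sum over $J$. ∎

### 3.2 The exponential transient

Given a family $\nu_0$, let $\nu_{j+1}$ be the image of $\nu_j$ restricted to the complement of $H\cup S$. Let $m_j$ and $Z_j$ be the mass and variation of $\nu_j$.

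**Lemma 2.** *For $t\le s$,*

$$m_t+Z_t\le C\lambda^t(m_0+Z_0),\tag{13}$$

$$\nu_0(z_0,\dots,z_{t-1}\notin H)\le C(\lambda^t+s/K)(m_0+Z_0).\tag{14}$$

*For $1\le\tau\le N$,*

$$\mu(z_0\in H;\ z_1,\dots,z_\tau\notin H\cup S)=\pi^{-1}P_\infty(\tau)+O(N\lambda^\tau/s).\tag{15}$$

*Proof.* Write $\nu(\phi)=\int\phi(p/L)\,d\nu$. We first show that

$$|\nu_{j+1}(\phi)-\nu_j(Q\phi)|\le C\|\phi\|\,(Z_j+K^{-1/2}m_j).\tag{16}$$

By (10), the removal of $S$ is within this error. Divide each piece into periods $J$ of length $2\pi$. If $J\not\subset I$, then $\int_J\rho\le2\pi\operatorname{Var}_J\rho$, which is also within the error.

If $J\subset I$, replace $\rho$ by its mean on $J$, at a cost $C\|\phi\|\operatorname{Var}_J\rho$. On $J$ we have $q/L=u_J+O(1/K)$ for a constant $u_J\in[0,1]$, and so

$$(q+K\sin x)/L=u_J+\sin x+O(1/K).$$

The set where $u_J+\sin x$ is within $C/K$ of an integer has length $O(K^{-1/2})$. Off this set we use the Hölder bound on $\phi$. Both integrals over $J$ therefore equal $\big[Q\phi(u_J)+O(K^{-1/2}\|\phi\|)\big]\int_J\rho$. This proves (16).

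Apply (16) to $\psi$, and use $Z_{j+1}\le C(m_j+Z_j)/s$ from Lemma 1. For a sufficiently large constant $b$, the quantity $D_j=\nu_j(\psi)+bZ_j$ satisfies $D_{j+1}\le(\lambda+C/s)D_j$. Since $D_j$ is comparable to $m_j+Z_j$, this gives (13).

Splitting orbits according to their first visit to $S$, we bound the left side of (14) by $m_t+\sum_{j<t}\nu_j(S)$. Now (10) and (13) give (14).

For $\nu_0=\mu$, Lemma 1 and (13) give $Z_j\le C\lambda^j/s$. Summing (16) with $\phi=Q^{t-j-1}1$ over $j<t$ yields

$$m_t=\int_0^1Q^t1\,du+O(t\lambda^t/s).$$

The left side of (15) equals

$$m_\tau-m_{\tau+1}-\mu(z_0\in S\setminus H;\ z_1,\dots,z_\tau\notin H\cup S).$$

The last term is $O(\lambda^\tau s/K)$, by (13) applied to the family $\{x_{-1}\in S\}$. ∎

## 4. PR through the critical strips: the tail and the halo

### 4.1 Long passages

A *passage* is a maximal interval $[j_1,j_2]$ of at least two consecutive times with $|y_j|\le r$. We first show that a passage is spent in the fixed box, apart from its ends, and that it is usually followed by a quick exit.

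**Lemma 3.** *(a) If $20\le|y_j|\le K^{1/4}$ and $|y_{j-1}|\le|y_j|$, then $y_j^2/4\le y_{j+1}\le y_j^2$. The same holds with time reversed.*

*(b) In a passage $[j_1,j_2]$, $|y_j|\le20$ for $j_1+T\le j\le j_2-T$.*

*Proof.* By (4), $|y_{j+1}-y_j^2/2|\le3|y_j|+9\le y_j^2/4$. This gives (a).

Suppose that $|y_j|>20$ in (b). Then (a) applies forward from $j$ or backward from $j-1$. In that direction $|y|$ grows at least fivefold per step, and exceeds $r$ in fewer than $T$ steps. This is a contradiction. ∎

Let

$$\mathcal E=\{|y_{-2}|,|y_{-1}|\le r<|y_0|;\ \ z_0,\dots,z_T\notin H\},$$

and let $\mathcal E^*$ be its time reverse.

**Lemma 4.** $\mu(\mathcal E)=\mu(\mathcal E^*)\le C/(rK^2)$.

*Proof.* By (4), $\mathcal E\subset\{|y_{-1}|\le r<|y_0|\le r^2\}$. The segments $x_{-1}=\mathrm{const}$ represent $\mu$ on the latter set as a family with $m\le Cr^3/K^2$ and $Z\le Cr/K$.

By Lemma 3(a), all its orbits satisfy $r<|y_j|\le r^8$ for $j=0,1,2$, so they avoid $S_r$ at these times. Three applications of Lemma 1 with $a=r$ give a family at time 3 with $m+Z\le C/(r^2K)$.

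Evolve this family as in Section 3.2. By (10) and (13), the mass which reaches $S$ before $H$ by time $T$ is at most $Cs/(r^2K^2)$.

For the remainder, $k=\lceil1/\kappa\rceil$ applications of Lemma 1 with $a=s$ reduce $m+Z$ to $Cr^3/K^2$, because $s^k\ge K$. By (13), the mass left at time $T$ is at most $C\lambda^{T-k-3}r^3/K^2\le C/(r^2K^2)$. ∎

### 4.2 Isolated visits

A single visit to $S$ folds a piece and has probability of order $s/K$, which is far above the accuracy we need. The next lemma gains a factor $1/r$ by showing that most of the fold recovers in two steps.

**Lemma 5.** *For any family $\nu$,*

$$\nu(x_0\notin S_r,\ x_1\in S^-_s,\ z_1,\dots,z_{T+1}\notin H)\le\frac{Cs}{rK}(m+Z).\tag{17}$$

*Proof.* Normalize $m+Z=1$. The part with $x_0\in S_{K/r}\setminus S_r$ has mass at most $C/r$ and variation at most $C$. By Lemma 1 its image has $m+Z\le C/r$. By (10) it contributes at most $Cs/(rK)$.

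Consider the part with $x_0\notin S_{K/r}$.

*Time 1.* By Lemma 1 we have a family with $m+Z\le C$ and $|q'-1|\le Cr/K$. Restrict it to $S_s^-$ and discard the arc $|2+K\cos x_1|\le1/r$. By (10) the discarded mass is at most $C/(rK)$, and the remaining mass is at most $Cs/K$. There remain two intervals per period, each of length at most $2s/K$. On them

$$\frac1{2r}\le|h'|\le2s,\qquad|h''|\le2K.$$

*Time 2.* Do not reduce $p$ modulo $L$ at this step. By (11) and (12), the images are graphs over intervals of length at most $4s^2/K\le r/K$, with

$$|q'|\le3r,\qquad|q''|\le CKr^3,\qquad Z\le Cr^3.$$

Equation (4) gives $x_2\equiv-\pi-x_0+O(s^2/K)$ modulo $2\pi$. Hence $|\cos x_2|\ge1/(2r)$. On these graphs, therefore,

$$\frac K{3r}\le|h'|\le2K,\qquad|h''|\le CKr^3,\qquad\int\frac{|h''|}{h'^2}\le\frac{Cr^6}{K^2}\le\frac rK.$$

*Time 3.* By (11), the new graphs satisfy $|q'-1|\le3r/K$ and $|q''|\le Cr^6/K^2$. Each has length at most $2r$ in $x$, so reduction modulo $L$ cuts it at most once. By (12) and $\sup\rho\le\operatorname{Var}\rho$, they form a family with $m+Z\le Cr^4/K$.

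By (14), the mass which avoids $H$ up to time $T+1$ is at most $C(\lambda^T+s/K)r^4/K\le C/(rK)$. ∎

Call two consecutive times with $|y|\le r$ a *pair*.

**Lemma 6.** *For $\tau\le N$, the orbit segments $z_1,\dots,z_\tau$ which avoid $H$, visit $S$, and contain no pair have measure at most $CN^2s^{-1}(\lambda^\tau+K^{-2})$.*

*Proof.* A point of $S_r^+\setminus H$ has $p<L-K\sin x\le r^2/(2K)$. This set has measure at most $Cr^3/K^3$, so we may discard all segments which meet it.

In a remaining segment every visit to $S$ is to $S_s^-$, and its neighbours in the segment lie outside $S_r$. Call $[T+1,\tau-T]$ the middle of the segment.

*No visit in the middle.* If $\tau>2T$, by time reversal we may assume that there is a visit after $\tau-T$. Start from $\mu$ at time $T+1$, and apply (13) and (10) at the first such visit. The measure is at most $C\lambda^{\tau-2T}s/K$. If $\tau\le2T$, it is at most $C\tau s/K$. Both bounds are at most

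$$CNsr^{10}\lambda^\tau/K\le CN\lambda^\tau/s.$$

*A visit at a time $j$ in the middle.* By time reversal we may assume $j\ge\tau/2$. We apply Lemma 5 to a family at time $j-1$.

If the segment has no earlier visit, this family is obtained by evolving $\mu$ from time 1. By (13) it has $m+Z\le C\lambda^{\tau/2}$. If the previous visit was at time $i\le j-2$, it is obtained by evolving the family $\{x_i\in S\}$ from time $i+1$. Then $m+Z\le Cs/K$.

Summing over $j$ and $i$ gives

$$\frac{CNs}{rK}\Big(\lambda^{\tau/2}+\frac{Ns}K\Big).$$

Since $2\lambda^{\tau/2}/K\le\lambda^\tau+K^{-2}$ and $r=s^3$, the lemma follows. ∎

### 4.3 Proof of Theorem 1

Let $\mathcal A=\{z_0\in H;\ z_1,\dots,z_\tau\notin H\}$ and $\tau'=\min(\tau,N)$. Cover $\mathcal A$ by three sets, according to the behaviour of $z_1,\dots,z_{\tau'}$:

- $\mathcal A_1$: no visit to $S$;
- $\mathcal A_2$: a visit to $S$ but no pair;
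- $\mathcal A_3$: a pair.

Put $e=N^2s^{-1}(\lambda^\tau+K^{-2})$. By (15), $\mu(\mathcal A_1)=\pi^{-1}P_\infty(\tau)+O(e)$. This also holds for $\tau>N$, when both terms are $O(K^{-3})$. By Lemma 6, $\mu(\mathcal A_2)=O(e)$.

If $\tau\le5T$, then $\lambda^\tau\ge cK^{-3/4}$. Both $\mu(\mathcal A_3)\le C\tau r^2/K^2$ and the terms with $\Phi$ in (6) are then $O(e)$. So assume $\tau>5T$.

We shall use the fact that an injective map of the form $z\mapsto F^{k(z)}z$ preserves measure. In particular, this applies when each $z\in H$ is sent to a point of its orbit before its next return to $H$. Because of this, no factor $\tau$ appears in the errors.

*Upper bound.* By Lemma 4, the points of $\mathcal A_3$ for which $z_1,\dots,z_\tau$ meets $\mathcal E\cup\mathcal E^*$ have measure at most $C/(rK^2)=O(e)$.

For any other point of $\mathcal A_3$, take the passage $[j_1,j_2]$ which contains the first pair. Since $z_{j_1-1}$ and $z_{j_2+1}$ cannot be points of the segment lying in $\mathcal E^*$ and $\mathcal E$ respectively, we have $j_1\le T+1$ and $j_2\ge\tau-T$. By Lemma 3(b), $|y_j|\le20$ for $2T+1\le j\le\tau-2T$.

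Also $|y_0|>20$, because $z_0\in H$. So the orbit enters the box and stays for at least $\tau-4T$ steps. Send $z_0$ to the last point before this stay. By (5),

$$\mu(\mathcal A_3)\le\frac{\Phi(\tau-4T)}{4\pi^2K^2}+O(e).$$

*Lower bound.* The set $\mathcal D=\{|y_0|>20;\ |y_1|,\dots,|y_\tau|\le20\}$ has measure $\Phi(\tau)/(4\pi^2K^2)$. Successive visits of an orbit to $\mathcal D$ are more than $\tau$ steps apart. Hence any map which moves the points of $\mathcal D$ back by at most $2T$ steps is injective.

By Lemma 3(b), the passage containing the times $1,\dots,\tau$ begins at some $j_1>-T$. The points with $z_{j_1-1}\in\mathcal E^*$ therefore have measure $O(e)$.

Every other point of $\mathcal D$ has a last time $i\le0$ with $z_i\in H$, and $i\ge-2T$. The point $z_i$ belongs to $\mathcal A$. It does not belong to $\mathcal A_1$, since its orbit visits $S$ within $2T+1\le\tau'$ steps. Thus

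$$\mu(\mathcal A\setminus\mathcal A_1)\ge\frac{\Phi(\tau)}{4\pi^2K^2}-O(e).$$

Dividing by $\mu(H)=1/\pi+O(K^{-2})$ gives (6) with $\eta=\kappa/2$. ∎

### 4.4 The weight of the halo

Let $\Phi_H$ be the flux (5) of the Hénon map, that is, of (4) with $f=(y^2-\sigma^2)/2$. It does not depend on $n$.

**Corollary.** *Fix $\sigma$ and let $n\to\infty$.*

*(a) $P(\tau)=(1+o(1))P_\infty(\tau)$ uniformly for $\tau\le(2\ln K+\ln\ln K)/\gamma$.*

*(b) $P(\tau)=o\big(1/(K^2\ln K)\big)$ for $\tau\ge N$. If $\Phi_H(t)=O(t^{-\nu})$, then $P(\tau)=O\big(K^{-2}(\ln K)^{-\nu}\big)$ for $\tau\ge N$.*

*Proof.* An orbit of (4) and a Hénon orbit with the same initial data differ by at most $C^jK^{-2}$ at time $j$, as long as both have stayed in the box. If one of them leaves at time $j$ and the other does not, the Hénon orbit has $|y_{j-1}|\le20$ and $\big||y_j|-20\big|\le C^jK^{-2}$. By area preservation, such data have area $O(C^jK^{-2})$.

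Hence $|\Phi(t)-\Phi_H(t)|\le1/K$ for $t\le t_0=\lfloor c\ln K\rfloor$, where $c<1/(2\gamma)$ is small. The sequence $\Phi_H$ is nonincreasing and summable, so $t\Phi_H(t)\to0$. For $t\ge t_0$ it follows that

$$\Phi(t)\le\Phi_H(t_0)+1/K=o(1/\ln K).$$

Now apply (6) with $\delta=1/(2\gamma)$. For $\tau\le\ln K/\gamma$ the boundedness of $\Phi$ suffices. For larger $\tau$ use the last estimate. ∎

Suppose that $P\approx A_{cr}\tau^{-2}$ at $\tau=N$. Then (b) gives $A_{cr}=o(K^{-2}\ln K)$. For islets of area comparable to $K^{-2}$, this means

$$R(n)=o(\ln n).\tag{18}$$

If the Hénon map itself has the exponent $\nu=2$, then $R(n)$ is bounded. In the model (2), the empirical law $R\approx50\,n^{1/4}$ therefore cannot persist for large $n$.

The halo does affect exit times. Equation (4) gives $|f(y)|\le y^2/2+9$ for all $y$. So if $|y_{-1}|,|y_0|\le a$ with $a\ge20$, then $|y_j|\le a^{2^j}$. Leaving the half-circle $-\pi<x<0$ takes at least

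$$\log_2\frac{\ln K}{\ln a}\tag{19}$$

steps. Such doubly logarithmic escape was noted for the Hénon map in [2]. Thus the exit time from any fixed circle in the scaled variables diverges as $n\to\infty$. The saturation fitted in Eq. (39) of [1] can describe only a finite range of $n$.

## 5. PR at the birth of an islet: power law and second exponential

### 5.1 The local limit

The difficulty is to control orbits whose size ranges from $t^{-2}$ up to the size of the box. We use the test-function method known from blow-up problems [15]. Constants in this section may depend on $M$.

**Lemma 7.** *If $|y_j|\le20$ for $|j|\le k$ and $k\sqrt{|\sigma|}\le M$, then $|y_0|\le Ck^{-2}$ and $|y_1-y_0|\le Ck^{-3}$.*

*Proof.* We may assume $k\ge8$. With $y_*=K\arcsin(|\sigma|/K)$, in the box we have

$$f(y)=2K^2\sin\frac{y+y_*}{2K}\,\sin\frac{y-y_*}{2K}=\frac{y^2-y_*^2}2\big(1+O(K^{-2})\big).\tag{20}$$

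Hence $y^2/3-\sigma^2\le f(y)\le y^2+\sigma^2$.

Let $\chi_j=(1-j^2/k^2)_+^4$. Its second difference satisfies $|\Delta\chi_j|\le Ck^{-2}(\chi_j^{1/2}+k^{-2})$ and vanishes for $|j|>k$. Summation by parts gives $\sum\chi_jf(y_j)=\sum y_j\Delta\chi_j$. For $\Sigma=\sum\chi_jy_j^2$, the Cauchy–Schwarz inequality then yields

$$\Sigma/3\le Ck\sigma^2+Ck^{-3/2}\Sigma^{1/2}+Ck^{-3}.$$

So $\Sigma\le Ck^{-3}$.

Each of the intervals $[-k/2,-k/4]$ and $[k/4,k/2]$ therefore contains a time with $|y_j|\le Ck^{-2}$. Some increment between these two times is $O(k^{-3})$. Since $\sum_{|j|\le k/2}|\Delta y_j|\le Ck^{-3}$, all the increments between them are $O(k^{-3})$. The lemma follows. ∎

The limiting equation is

$$Y''=\tfrac12(Y^2-\beta^4),\qquad E=\tfrac12Y'^2-\tfrac16Y^3+\tfrac12\beta^4Y.\tag{21}$$

The quantity $\Theta_\beta(E)$ in (7) is the lifetime of its solution of energy $E$ which comes from $+\infty$ and returns there. By scaling,

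$$|\{E:\Theta_\beta(E)>\xi\}|=\xi^{-6}G(\beta\xi).$$

The function $\Theta_\beta(E)$ diverges at the separatrix energy $E=\beta^6/3$. Away from that energy it is continuous in $(\beta,E)$ and analytic in $E$. It tends to zero as $|E|\to\infty$, uniformly for bounded $\beta$. Its level sets are therefore null, and $G$ is finite, positive and continuous.

**Lemma 8.** *If $n,t\to\infty$ and $t\sqrt{|\sigma|}\to\beta<\infty$, then $t^6\Phi(t)\to G(\beta)$.*

*Proof.* Put $Y(j/t)=t^2y_j$, with initial data $(Y,Y')=(t^2y_0,\ t^3(y_1-y_0))$. By (20), Eq. (4) is a consistent difference scheme for (21). By Gronwall's inequality it converges on compact subintervals of the interval of existence $(-\xi_-,\xi_+)$.

Let $j_\pm$ be the numbers of steps needed to leave the box forward and backward. We claim that $j_\pm/t\to\xi_\pm$. The convergence just stated gives the lower bound. Suppose that $\xi_+<\infty$ and $j_+>(\xi_++2\alpha)t$ along a subsequence, for a small $\alpha>0$. Lemma 7 with $k=\lfloor\alpha t\rfloor$ would then bound $Y$ on $(\xi_+-\alpha,\xi_+)$, contradicting blow-up. The backward case is the same.

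Let $1/2<\xi_1<\xi_2$, and place the origin of time $\lfloor t/4\rfloor$ steps after the start of the stay. Up to rounding, $A(\xi_1t)-A(\xi_2t)$ is the area of the data with

$$j_->t/4,\qquad\xi_1-\tfrac14<j_+/t\le\xi_2-\tfrac14.$$

By Lemma 7 these data lie in a fixed compact set of the $(Y,Y')$ plane. The area element is $t^{-5}dY\,dY'=t^{-5}dE\,d\xi_+$, and $\xi_-+\xi_+=\Theta_\beta(E)$ off the separatrix. Dominated convergence gives

$$t^5\sum_{\xi_1t\le j<\xi_2t}\Phi(j)\ \longrightarrow\ \int_{\xi_1}^{\xi_2}\xi^{-6}G(\beta\xi)\,d\xi.$$

Since $\Phi$ is monotone, intervals shrinking to $\xi=1$ from either side give the result. ∎

### 5.2 Proof of Theorem 2

For $\tau\le\ln K/\gamma$ the term $P_\infty(\tau)\ge c/K$ dominates in both (6) and (8).

For $\ln K/\gamma\le\tau\le\ln^2K$, combine (6) with Lemma 8, which is uniform for $\beta\le M$ by compactness. The error $K^{-2-\eta}$ is negligible, and the time shift is at most $\gamma\delta\tau$. Let $n\to\infty$ and then $\delta\to0$.

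For $\ln^2K\le\tau\le K^{\eta_0}$, take $\delta=1$ and $\eta_0=\eta/7$. The shift is $o(\tau)$ and the error is $o(K^{-2}\tau^{-6})$. This proves (8).

It remains to prove (9). For $\beta=0$, the substitution $Y=(6|E|)^{1/3}w$ gives $\Theta_0^6=288\,I_\pm^6/|E|$ for $\pm E>0$, where

$$I_-=\int_1^\infty\frac{dw}{\sqrt{w^3-1}}=\tfrac13B\big(\tfrac16,\tfrac12\big),\qquad I_+=\int_{-1}^\infty\frac{dw}{\sqrt{w^3+1}}=\sqrt3\,I_-.$$

Hence $G(0)=288\cdot28\,I_-^6$, as claimed.

For large $\beta$ use $G(\beta)=\beta^6|\{\Theta_1>\beta\}|$. With $w=Y-1$ and $d=E-1/3$, the energy relation is

$$w'^2=2d+w^2(1+w/3).$$

Split the lifetime integral at $|w|=w_0=|d|^{1/4}$. As $d\to0$, each leg between $|w|=w_0$ and $+\infty$, or between $|w|=w_0$ and the turning point near $-3$, takes time $\ln(12/w_0)+o(1)$. Each inner leg, from $|w|=w_0$ to zero or to the nearby turning point, takes time $\ln(2w_0/\sqrt{2|d|})+o(1)$. Together they take $\frac12\ln(288/|d|)+o(1)$.

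For $d<0$ there are two such double legs. For $d>0$ the orbit goes round the island and passes the saddle twice, so there are four. Thus

$$\Theta_1=\ln\frac{288}{|d|}+o(1)\quad(d\to0^-),\qquad\Theta_1=2\ln\frac{288}d+o(1)\quad(d\to0^+).$$

Therefore $|\{\Theta_1>\beta\}|\sim288\,e^{-\beta/2}$. ∎

### 5.3 Two crossovers

At $K=2\pi n$, Theorem 2 gives an exponential followed by the power law $G(0)/(4\pi K^2\tau^6)$. The crossover occurs at

$$\tau_{cro}=\frac{2\ln K+6\ln\ln K}\gamma+O(1).\tag{22}$$

So the leading term $2\ln K/\gamma$ in part (a) of the Corollary cannot be improved in general.

Now take $\sqrt{|\sigma|}=b/\ln K$ with $b$ large. Whenever the second term of (8) matters, $\tau\sqrt{|\sigma|}\ge b/\gamma$, so the second formula in (9) applies. For $\tau\le M'\ln K$, with any fixed $M'$,

$$P(\tau)\approx P_\infty(\tau)+\frac{72\,|\sigma|^3}{\pi K^2}\,e^{-\tau\sqrt{|\sigma|}/2}.\tag{23}$$

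The relative error tends to zero as $n\to\infty$ and then $b\to\infty$. This is a transition from one exponential directly to another. The second rate is half the exponent $\sqrt{|\sigma|}$ of the saddle.

## 6. Discussion: the puzzle at $K=7$

Theorem 1 reduces PR in the microtron to a random walk and a local map. Down to the level $K^{-2-\eta}$, the folds, the halo and all other islands only delay the local statistics by a small fraction of $\ln K$.

The results are asymptotic in $n$, and no numerical threshold is given. Below the level $K^{-2-\eta}$, Theorem 1 is only an upper bound. The decay of $\Phi$ at a fixed $\sigma<0$, and with it the exponent of the chaos border, is not determined here.

The case $K=7$, $n=1$ lies outside the theorems, and **the following explanation is heuristic**. There $\sigma^2=49-4\pi^2$, so $\sigma\approx-3.086$. This is close to the third-order resonance $\sigma=-3$. Near this resonance the islet is a triangle bounded by the nearly coincident separatrices of a period-3 saddle orbit (see [16] for the race-track microtron).

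An orbit moving along one side of the triangle passes two saddles. The argument leading to (23) then suggests a decay time $2/\Lambda$, where $\Lambda$ is the exponent of the period-3 orbit per iteration.

In the Hénon approximation, the substitution $y=-2-2X$ turns (4) into

$$X_{j+1}+X_{j-1}=\sigma^2/4-1-X_j^2.$$

The orbit is $(v,v,1-v)$ with $v=\sqrt{\sigma^2/4-2}$, and its trace is

$$2\cosh3\Lambda=2+2v(2v-1)^2.\tag{24}$$

At $K=7$ this gives $v\approx0.6168$, $\Lambda\approx0.0862$ and

$$2/\Lambda\approx23.2.$$

The decay time of the unexplained exponential fitted in [1] is $23.1$. The agreement involves no adjustable parameter, which suggests that the anomaly is the two-saddle mechanism acting on the resonance triangle.
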